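\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{MThm}[Def]{Main Theorem}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mfp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Mod}{Mod}

\title[An elementary proof of the Bass number formula]{An elementary proof of the Bass number formula in locally noetherian Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
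	Kanda expressed the Bass numbers of an object in a locally noetherian Grothendieck category as dimensions of extension groups over the residue fields of atoms. His proof rests on the structure theory of spectral categories. We prove the formula directly from the definitions, by applying one three-line lemma on essential subobjects twice. The proof exhibits a basis of each extension group.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of Kanda's formula for Bass numbers in a locally noetherian Grothendieck category.

The formula originates in commutative algebra. Over a commutative noetherian ring $R$, each term $E^{i}(M)$ of the minimal injective resolution of a module $M$ is a direct sum of injective hulls $E(R/\mfp)$ with $\mfp$ prime. The number of copies of $E(R/\mfp)$ is the \emph{Bass number} $\mu_{i}(\mfp,M)$, and it can be computed over the residue field $k(\mfp)$.

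\begin{Thm}[{Bass \cite[Lemma 2.7]{Bass}}]
	With this notation,
	\begin{equation*}
		\mu_{i}(\mfp,M)=\dim_{k(\mfp)}\Ext^{i}_{R_{\mfp}}(k(\mfp),M_{\mfp}).
	\end{equation*}
\end{Thm}

In a locally noetherian Grothendieck category $\mcA$, the role of prime ideals is played by atoms, which go back to Storrer \cite{Storrer}. Kanda \cite{Kanda15} attached to each atom $\alpha$ a skew field $k(\alpha)$ and functors $\Ext^{i}_{\mcA}(\alpha,-)$, which he studied further in \cite{Kanda18}. The following result is \cite[Main Theorem 1.2]{Kanda15}, and we give a new proof of it.

\begin{MThm}[Theorem \ref{Thm:Bass}]
	For every atom $\alpha$ and every object $M$ of a locally noetherian Grothendieck category $\mcA$, and every integer $i\geq 0$, there is an equality of cardinal numbers
	\begin{equation*}
		\mu_{i}(\alpha,M)=\dim_{k(\alpha)}\Ext^{i}_{\mcA}(\alpha,M).
	\end{equation*}
\end{MThm}

The only earlier proof we know in this generality is that of \cite{Kanda15}. It passes through the canonical functor $P\colon\mcA\to\mcS$ to the spectral category, and imports the following theorems of Gabriel and Oberst \cite{GabrielOberst}: $\mcS$ is a Grothendieck category whose short exact sequences split; $P$ is left exact, preserves direct sums, and inverts essential monomorphisms; and $P$ matches indecomposable injective objects with simple objects. It then shifts dimensions along the long exact sequences of the cosyzygies of $M$.

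We use none of these theorems and no long exact sequence. They are all replaced by Lemma \ref{Lem:shrink}, which says that after shrinking its domain, a morphism lands in one member of any directed family of subobjects with essential sum. Applied to the kernel of a differential, the lemma gives
\begin{equation*}
	\Ext^{i}_{\mcA}(\alpha,M)=\Hom_{\mcA}(\alpha,E^{i}(M)).
\end{equation*}
Applied to the finite partial sums in a decomposition of $E^{i}(M)$, it shows that the inclusions of the summands $E(\alpha)$ span this space. Their independence is immediate.

The underlying ideas have clear precedents. Germs of morphisms and the theory in degree zero are due to Gabriel and Oberst, and the reduction to degree zero is also the plan of \cite{Kanda15}. That minimality forces differentials to vanish is the classical argument for Bass's theorem; see \cite[Lemmas 2.5 and 2.7]{Goodbody} for a recent account using simple objects and localization. It is also well known that $P$ kills morphisms with essential kernel (see \cite{AFGJ}). As we recall it, Facchini \cite{Facchini} relates the derived functors of $P$ to minimal injective resolutions of modules, although we have not been able to consult that paper. Our contribution is to obtain the whole formula from one elementary lemma, without localizing and without developing the theory of $\mcS$.

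Sections \ref{sec:atoms} and \ref{sec:ext} set up the terms in the statement, and section \ref{sec:Bass} contains the proof. Injective hulls and derived functors are used as in \cite{Gabriel} and \cite{Weibel}.

\section{Atoms}\label{sec:atoms}

From now on, $\mcA$ is a locally noetherian Grothendieck category. Thus $\mcA$ is abelian, has direct sums and a generating set of noetherian objects, and satisfies
\begin{equation}\label{eq:AB5}
	N\cap\sum_{L\in\mcL}L=\sum_{L\in\mcL}(N\cap L)
\end{equation}
whenever $N$ is a subobject and $\mcL$ is an upward directed family of subobjects of the same object. Directed families are understood to be nonempty.

A subobject of $M$ is \emph{essential} if it has nonzero intersection with each nonzero subobject of $M$. A nonzero object is \emph{uniform} if all its nonzero subobjects are essential. Every object $M$ is an essential subobject of an injective object $E(M)$, its injective hull.

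\begin{Def}[\cite{Storrer}, \cite{Kanda12}]
	A nonzero object $H$ is \emph{monoform} if there is no subobject $0\neq N\subset H$ for which some nonzero object embeds in both $H$ and $H/N$. An \emph{atom} is an equivalence class of monoform objects, two of them being equivalent when some nonzero object embeds in both. For each atom $\alpha$, we fix a representative $H$ and put $E(\alpha)=E(H)$.
\end{Def}

A monoform object $H$ is uniform: if $L$ and $N$ were nonzero subobjects with $L\cap N=0$, then $L$ would embed in $H/N$. This makes the above relation transitive, and it has the following standard consequence.

\begin{Prop}\label{Prop:atoms}
	Let $\alpha$ and $\beta$ be atoms.
	\begin{enumerate}
		\item $E(\alpha)$ is uniform.
		\item If a nonzero object $U$ embeds in both $E(\alpha)$ and $E(\beta)$, then $\alpha=\beta$.
	\end{enumerate}
\end{Prop}

\begin{proof}
	Let $H\subset E(\alpha)$ and $H'\subset E(\beta)$ be the fixed representatives.

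	(1) Any two nonzero subobjects of $E(\alpha)$ meet the uniform object $H$ nontrivially, so they meet each other nontrivially.

	(2) The inverse images of $H$ and $H'$ in $U$ are nonzero. Since $U$ is uniform by (1), their intersection is nonzero, and it embeds in both $H$ and $H'$.
\end{proof}

\section{Extension groups between atoms and objects}\label{sec:ext}

We begin with the lemma on which the proof is based.

\begin{Lem}\label{Lem:shrink}
	Let $f\colon U\to M$ be a morphism with $U\neq 0$, and let $\mcL$ be a directed family of subobjects of $M$ whose sum is essential in $M$. Then $f^{-1}(L)\neq 0$ for some $L\in\mcL$.
\end{Lem}

\begin{proof}
	If $f=0$, any $L$ will do. Otherwise $\Img f$ meets the sum of $\mcL$ nontrivially, so \eqref{eq:AB5} gives an $L\in\mcL$ with $\Img f\cap L\neq 0$. This intersection is a quotient of $f^{-1}(L)$.
\end{proof}

Fix an atom $\alpha$. By Proposition \ref{Prop:atoms} (1), the nonzero subobjects of $E(\alpha)$ are closed under finite intersections.

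\begin{Def}\label{Def:germ}
	For an object $M$, put
	\begin{equation*}
		\Hom_{\mcA}(\alpha,M)=\varinjlim_{0\neq U\subset E(\alpha)}\Hom_{\mcA}(U,M),
		\qquad
		k(\alpha)=\Hom_{\mcA}(\alpha,E(\alpha)),
	\end{equation*}
	where the transition maps are restrictions. The class $[f]$ of $f\colon U\to M$ is called its \emph{germ}.
\end{Def}

Two morphisms have the same germ exactly when they agree on a nonzero subobject of $E(\alpha)$. In particular,
\begin{equation}\label{eq:mono}
	[f]\neq 0\iff f\text{ is a monomorphism}.
\end{equation}
Given germs of $f\colon U\to M$ and $g\colon V\to E(\alpha)$, Lemma \ref{Lem:shrink} with $\mcL=\{U\}$ shows that $g^{-1}(U)\neq 0$. We define $[f][g]$ to be the germ of the composite $fg\colon g^{-1}(U)\to M$.

\begin{Prop}
	This product makes $k(\alpha)$ a skew field and $\Hom_{\mcA}(\alpha,M)$ a right vector space over it.
\end{Prop}

\begin{proof}
	Restricting $f$ or $g$ only restricts $fg$, so the product is well defined. The ring and module axioms are inherited from composition in $\mcA$, since finite intersections and inverse images of nonzero subobjects of $E(\alpha)$ remain nonzero. The unit is $[\mathrm{id}]\neq 0$. If $g\colon V\to E(\alpha)$ has nonzero germ, then it induces an isomorphism $V\to\Img g$ by \eqref{eq:mono}. The germ of the inverse $\Img g\to V\subset E(\alpha)$ is a two-sided inverse of $[g]$.
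\end{proof}

A morphism $u\colon M\to N$ induces the linear map $[f]\mapsto[uf]$. The resulting additive functor $\Hom_{\mcA}(\alpha,-)\colon\mcA\to\Mod k(\alpha)$ is left exact, because direct limits of abelian groups are exact.

\begin{Def}\label{Def:ext}
	The functors $\Ext^{i}_{\mcA}(\alpha,-)$ are the right derived functors of $\Hom_{\mcA}(\alpha,-)$. That is, $\Ext^{i}_{\mcA}(\alpha,M)$ is the $i$-th cohomology of $\Hom_{\mcA}(\alpha,I^{\bullet})$ for any injective resolution $I^{\bullet}$ of $M$.
\end{Def}

\begin{rem}
	These are Kanda's definitions \cite[Definitions 3.5 and 4.1]{Kanda15} written out. He uses $\Hom_{\mcS}(P(E(\alpha)),P(M))$ and $\End_{\mcS}(P(E(\alpha)))$. By definition, a morphism in $\mcS$ is an element of the direct limit over the essential subobjects of its source, and composition is given by the rule above. The essential subobjects of $E(\alpha)$ are its nonzero subobjects, so no comparison theorem is involved.
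\end{rem}

\section{Bass numbers}\label{sec:Bass}

Let $M$ be an object of $\mcA$, with minimal injective resolution
\begin{equation*}
	0\to M\to E^{0}(M)\xrightarrow{d^{0}}E^{1}(M)\xrightarrow{d^{1}}E^{2}(M)\to\cdots.
\end{equation*}
Minimality means that $\Ker d^{j}$ is essential in $E^{j}(M)$ for all $j\geq 0$.

Every injective object of $\mcA$ is a direct sum of indecomposable injective objects (\cite[Theorem 2.5]{Matlis}, \cite[IV.2, Theorem 2]{Gabriel}), and each of these is isomorphic to $E(\beta)$ for some atom $\beta$ (\cite{Storrer}, \cite[Theorem 5.9]{Kanda12}). As in \cite{Kanda15}, these facts are what allows Bass numbers to be defined. We make no other use of them.

\begin{Def}
	Choose a decomposition
	\begin{equation}\label{eq:dec}
		E^{i}(M)=\bigoplus_{\lambda\in\Lambda}E(\alpha_{\lambda}),
	\end{equation}
	where the $\alpha_{\lambda}$ are atoms. The \emph{Bass number} $\mu_{i}(\alpha,M)$ is the cardinality of the set $\Lambda_{\alpha}=\{\lambda\in\Lambda\mid\alpha_{\lambda}=\alpha\}$.
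\end{Def}

We write $\iota_{\lambda}$ and $\pi_{\lambda}$ for the inclusions and projections of \eqref{eq:dec}.

\begin{Thm}\label{Thm:Bass}
	For every atom $\alpha$, every object $M$, and every $i\geq 0$, we have $\Ext^{i}_{\mcA}(\alpha,M)=\Hom_{\mcA}(\alpha,E^{i}(M))$, and the germs $[\iota_{\lambda}]$ with $\lambda\in\Lambda_{\alpha}$ form a basis of this space over $k(\alpha)$. Hence
	\begin{equation*}
		\mu_{i}(\alpha,M)=\dim_{k(\alpha)}\Ext^{i}_{\mcA}(\alpha,M).
	\end{equation*}
\end{Thm}

\begin{proof}
	By Lemma \ref{Lem:shrink} with $\mcL=\{\Ker d^{j}\}$, every germ in $\Hom_{\mcA}(\alpha,E^{j}(M))$ has a representative with image in $\Ker d^{j}$. So all differentials of the complex $\Hom_{\mcA}(\alpha,E^{\bullet}(M))$ vanish, which proves the first assertion.

	By Lemma \ref{Lem:shrink} with $\mcL$ the family of finite partial sums of \eqref{eq:dec}, every germ in $\Hom_{\mcA}(\alpha,E^{i}(M))$ has a representative $f$ such that $f=\sum_{\lambda\in S}\iota_{\lambda}\pi_{\lambda}f$ for a finite set $S\subset\Lambda$. If $\alpha_{\lambda}\neq\alpha$, then $\pi_{\lambda}f$ is not a monomorphism by Proposition \ref{Prop:atoms} (2), so its germ is zero by \eqref{eq:mono}. If $\alpha_{\lambda}=\alpha$, then $[\pi_{\lambda}f]\in k(\alpha)$. Therefore
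	\begin{equation*}
		[f]=\sum_{\lambda\in S\cap\Lambda_{\alpha}}[\iota_{\lambda}][\pi_{\lambda}f],
	\end{equation*}
	and the given germs span. They are linearly independent because, for $\nu\in\Lambda_{\alpha}$, the linear map to $k(\alpha)$ induced by $\pi_{\nu}$ sends $[\iota_{\nu}]$ to $1$ and every other $[\iota_{\lambda}]$ to $0$.
\end{proof}

\begin{rem}\leavevmode
	\begin{enumerate}
		\item The proof applies to any choice of \eqref{eq:dec}, so it also shows that $\mu_{i}(\alpha,M)$ is independent of that choice. That the formula implies this uniqueness was noted in \cite[Remark 5.2]{Kanda15}.
		\item The noetherian hypothesis served only to provide \eqref{eq:dec}, and exactness of the resolution served only to identify the cohomology with $\Ext$. Let $I^{\bullet}$ be any complex, possibly unbounded, in any Grothendieck category, and suppose that its differentials have essential kernels. If $I^{i}$ is a direct sum of injective hulls of atoms, the same proof shows that the number of summands $E(\alpha)$ is the dimension of the $i$-th cohomology of $\Hom_{\mcA}(\alpha,I^{\bullet})$.
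	\end{enumerate}
\end{rem}

\end{document}
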